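\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\I{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\bM{\mathbf{M}}
\def\bN{\mathbf{N}}
\def\bV{\mathbf{V}}
\def\Ao{A_\circ}
\def\PP{\langle P\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}

\title[Nichols-Woronowicz model of quantum $K$-theory]
{Nichols-Woronowicz model of the equivariant quantum $K$-theory of
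generalized flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenart and Maeno realized the equivariant $K$-ring $K_T(G/B)$ inside an
extension of the Nichols-Woronowicz algebra of the Weyl group. We quantize
their theorem in all Lie types. We construct a flat deformation of the
Nichols-Woronowicz algebra and embed the equivariant quantum $K$-ring
$QK_T(G/B)$ in its extension, with no completion or localization. A reduction
of this model gives $QK_T(G/P)$ for every parabolic subgroup $P$. In the
simply-laced case we also decide when the quadratic relations suffice: the
model lifts to the quadratic algebra if and only if $G$ is of type $A$. This
solves a problem of Kirillov and Maeno in type $A$, and disproves their
conjecture in types $B_n$ and $D_n$ for $n\geq 4$.
\end{abstract}

\maketitle

\section*{Introduction}

A Chevalley formula expresses multiplication by a divisor on a flag variety
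$G/B$ through operators indexed by the roots. Fomin and Kirillov \cite{FK}
proposed to treat these operators as generators of an abstract algebra. In
type $A$ they obtained a quadratic algebra $\E_n$ which contains $H^*(Fl_n)$,
and a deformation $\widetilde{\E}_n$ which contains the quantum cohomology
ring, by a theorem of Postnikov \cite{Po}. For an arbitrary Weyl group $W$,
Bazlov \cite{Ba} embedded $H^*(G/B)$ in the {\em Nichols-Woronowicz algebra}
$\B=\B(V_W)$, and Kirillov and Maeno \cite{KM1} found quantum cohomology in a
tensor product of two algebras of this kind.

In $K$-theory, the {\em multiplicative Dunkl elements} of Lenart and Yong
(see \cite{Le}) were shown in \cite{KM2} to generate $K(Fl_n)$ inside $\E_n$.
The same paper gives a model in $\B$ for the classical types and for $G_2$.
Lenart and Maeno \cite{LM} then treated $K_T(G/B)$ in all types, using the
{\em alcove paths} of Lenart and Postnikov \cite{LP}. They expected their
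model to have a quantization. To our knowledge, one has been proposed only in
type $A$: the non-equivariant statement for $\widetilde{\E}_n$ is announced
in \cite[Section 3.1]{KM2}, where the equivariant case is posed as a problem,
and Kirillov \cite[Section 3]{Ki} gives the relations together with an
equivariant conjecture in a different extension of $\E_n$. Meanwhile, the
Chevalley formula for $QK_T(G/B)$ has been proved by Lenart, Naito and Sagaki
\cite{LNS}, building on work of Kato \cite{Ka1}.

In this paper we construct the quantum model in general. The first difficulty
is to deform $\B$, whose defining relations are unknown. They are not
quadratic even in type $A_5$, as Zhang \cite{Zh} recently showed by computer.
We prove that every element of the free algebra which is killed by the braided
derivations acts by a scalar in the {\em quantum Bruhat representation} of
\cite{BFP}. Setting these elements equal to their scalars defines a flat
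deformation $\B_q$ of $\B$ (Theorem \ref{flat}). Our main result, Theorem
\ref{main}, embeds the polynomial form of $QK_T(G/B)$ in the equivariant
extension of $\B_q$. At $q=0$ it is the theorem of \cite{LM}. The ring
$QK_T(G/P)$ is not a subring of $QK_T(G/B)$ in a natural way, and we realize
it in an explicit subquotient of our algebra (Theorem \ref{parabolic}).

It is natural to ask whether the Nichols-Woronowicz algebra is really needed,
or whether the relations coming from rank two are enough. Kirillov and Maeno
\cite{KM2} conjectured that they are enough in the classical types. Theorem
\ref{quadratic} settles the question for all simply-laced root systems. In
type $A$ the whole construction lifts to $\widetilde{\E}_n$. In types $D$ and
$E$ not even the ordinary $K$-ring lifts. As a by-product, $\B$ is not
quadratic in type $D_4$.

The proof in \cite{LM} uses the action of $W$ on $\B$, which does not survive
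the deformation. We use a tensor product of modules instead. The main point
(Lemma \ref{transfer}) is that the path operators turn this tensor product
into the tensor product of $R(T)$-bimodules. Relations can therefore be
transported from the quantum Bruhat representation to a faithful one. The
geometric results that we use are listed at the beginning of Section
\ref{secmain}.

\section{Quantization of the Nichols-Woronowicz algebra}

Let $G$ be a simply-connected complex simple group. Denote by
$\Delta\supset\Delta_+$ its roots and positive roots, by
$\alpha_1,\ldots,\alpha_r$ the simple roots, by $\theta$ the highest root, and
by $\rho$ the half-sum of the positive roots. Let $V_W$ be the $\Q$-vector
space spanned by symbols $[\alpha]=-[-\alpha]$, $\alpha\in\Delta$. It is a
Yetter-Drinfeld module over $W$, with $w[\alpha]=[w\alpha]$ and with
$[\alpha]$ of $W$-degree $s_\alpha$. The braiding is
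$[\alpha]\otimes[\beta]\mapsto[s_\alpha\beta]\otimes[\alpha]$. The tensor
algebra $\T$ of $V_W$ is a braided Hopf algebra, with a coproduct $\triangle$
for which the $[\alpha]$ are primitive. If $\sigma_n$ is the Woronowicz
symmetrizer on $V_W^{\otimes n}$, then
\[ \B:=\T\Big/\bigoplus_n{\rm Ker}\,\sigma_n, \qquad
   \E:=\T/({\rm Ker}\,\sigma_2) \]
are the Nichols-Woronowicz algebra and its quadratic cover; see \cite{Ba,LM}.
The letter $\A$ will stand for either of them. We fix a set of words $\{b_i\}$
in the generators, including the empty word, which is a basis of $\A$.

Put $\epsilon(\beta,\gamma)=\pm1$ if $\gamma=\pm\beta$, and
$\epsilon(\beta,\gamma)=0$ otherwise. We use the braided derivations
\[ \partial_\beta([\beta_1]\cdots[\beta_n])=\sum_{j=1}^n
 \epsilon(\beta,s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j)\,
 [\beta_1]\cdots\widehat{[\beta_j]}\cdots[\beta_n] \]
of $\T$. Let $\triangle_j$ be the component of $\triangle$ whose first factor
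has degree $j$. The standard factorization of the symmetrizer reads
\begin{equation}\label{symm}
 (\sigma_j\otimes1)\triangle_j(a)=\sum_{\gamma_1,\ldots,\gamma_j\in\Delta_+}
 [\gamma_1]\cdots[\gamma_j]\otimes\partial_{\gamma_j}\cdots\partial_{\gamma_1}a .
\end{equation}
The elements of $C:=\bigcap_\beta{\rm Ker}\,\partial_\beta\subset\T$ are called
{\em constants}. The space $C$ is homogeneous for both gradings. We write
$C_\B$ for its part of positive degree, and $C_\E={\rm Ker}\,\sigma_2$ for its
part of degree two. The next lemma is essentially known (cf.\ \cite{Fa}).

\begin{lem}\label{const}
Let $\varrho:\T\to\A\otimes\T$ be the map induced by $\triangle$. Then
$\varrho(a)=1\otimes a$ for $a\in C_\A$, and $\A=\T/(C_\A)$.
\end{lem}

\begin{proof}
This is clear for $\E$, because the elements of $C_\E$ are primitive. Let
$\A=\B$. By \eqref{symm}, we have $C=\{a\mid\varrho(a)=1\otimes a\}$, and
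$C_\B$ maps to zero in $\B$. The map $\B\otimes C\to\T$ given by
$b_i\otimes c\mapsto b_ic$ is injective. Indeed, if $n$ is the largest length
of a word $b_i$ with $c_i\ne0$, then the component of $\varrho(\sum b_ic_i)$ in
$\B_n\otimes\T$ is $\sum_{\deg b_i=n}b_i\otimes c_i$.

Now choose a graded projection $p:\T\to C$. For $a\ne0$, the last nonzero
component $\varrho_j(a)\in\B_j\otimes\T$ lies in $\B_j\otimes C$, by
coassociativity. So $(1\otimes p)\varrho:\T\to\B\otimes C$ is injective as
well. Comparing dimensions in each degree, we get $\T=\bigoplus_ib_iC$. Hence
the $b_i$ span $\T/(C_\B)$.
\end{proof}

By a {\em module} we mean a $W$-graded right $\T$-module $M=\bigoplus_wM_w$, so
that $M_w[\alpha]\subset M_{ws_\alpha}$. The tensor product of two modules is
defined by placing $N_v\otimes M_w$ in degree $vw$ and setting
\[ (n\otimes m)[\alpha]=n\otimes m[\alpha]+n[w\alpha]\otimes m,
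   \qquad m\in M_w . \]
Thus $(n\otimes m)a=\sum n\,w(a_{(1)})\otimes ma_{(2)}$, where
$\triangle(a)=\sum a_{(1)}\otimes a_{(2)}$. In the module $\A\otimes M$, an
element $a\in C_\A$ acts as $1\otimes a$ by Lemma \ref{const}. For a word $b$
of length $n$ and for $m\in M_w$, we have
\begin{equation}\label{top}
 (1\otimes m)\,b\in w(b)\otimes m+\A_{<n}\otimes M .
\end{equation}

Let $\Q[q]=\Q[q_1,\ldots,q_r]$, and put $q^\xi=\prod q_i^{d_i}$ for
$\xi=\sum d_i\alpha_i^\vee$. The {\em quantum Bruhat module} \cite{BFP} is
$M^q=\bigoplus_w\Q[q]\,m_w$, where for $\alpha\in\Delta_+$
\[ m_w[\alpha]=\begin{cases}
 m_{ws_\alpha}&\text{if }\ell(ws_\alpha)=\ell(w)+1,\\
 q^{\alpha^\vee}m_{ws_\alpha}&\text{if }
   \ell(ws_\alpha)=\ell(w)+1-\langle2\rho,\alpha^\vee\rangle,\\
 0&\text{otherwise.}\end{cases} \]

\begin{prop}\label{scalar}
Every constant $a\in C$ acts on $M^q$ by a scalar $\chi(a)\in\Q[q]$.
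\end{prop}

The operators $E_i$ in the proof come from Peterson's action of the affine
nil-Hecke algebra on quantum cohomology, and \eqref{diamond} is a form of the
diamond lemma for the quantum Bruhat graph \cite{LNSSS}.

\begin{proof}
Invert the $q_i$. Put $\alpha_0=-\theta$, and $s_i=s_{\alpha_i}$ for
$0\le i\le r$. Let $\nu(\beta)$ be $1$ for a negative root and $0$ for a
positive one. For a monomial $x=q^\xi m_w$ and $\alpha\in\Delta_+$, set
$\deg x=\ell(w)+\langle2\rho,\xi\rangle$ and
\[ S_ix=q^{\xi-\delta_{i0}w^{-1}\theta^\vee}m_{s_iw},\qquad
   U_\alpha x=q^{\xi+\nu(w\alpha)\alpha^\vee}m_{ws_\alpha}. \]
For $\beta\ne\pm\theta$ we have
$\nu(s_\theta\beta)=\nu(\beta)+\langle\beta,\theta^\vee\rangle$. It follows
that $S_iU_\alpha x=U_\alpha S_ix$ whenever $w\alpha\ne\pm\alpha_i$. Summing
over $\beta\in w\Delta_+$, we also get
$\ell(s_\theta w)-\ell(w)=\langle2\rho,w^{-1}\theta^\vee\rangle-\sgn(w^{-1}\theta)$.
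So each $S_i$ is an involution with
\[ \deg S_ix=\deg x+\sgn(w^{-1}\alpha_i). \]
Since $\ell(s_\alpha)\le\langle2\rho,\alpha^\vee\rangle-1$, we have
$\deg U_\alpha x\ge\deg x+1$. Moreover, $x[\alpha]$ is $U_\alpha x$ if equality
holds, and is zero otherwise.

Define $E_ix=S_ix$ if $w^{-1}\alpha_i<0$, and $E_ix=0$ otherwise. We claim that
\begin{equation}\label{diamond}
 E_i(x[\alpha])=(E_ix)[\alpha]+\epsilon(\alpha_i,w\alpha)\,x .
\end{equation}
If $w\alpha=\alpha_i$, then $x[\alpha]=S_ix$ and $E_ix=0$. If
$w\alpha=-\alpha_i$, then $E_i(x[\alpha])=0$ and $(E_ix)[\alpha]=x$. In the
remaining case put $y=S_iU_\alpha x=U_\alpha S_ix$. By the degree estimates,
$E_i(x[\alpha])$ and $(E_ix)[\alpha]$ both equal $y$ if $\deg y=\deg x$, and
both vanish otherwise. This proves \eqref{diamond}. By iteration,
$E_i(xa)=(E_ix)a+x\,\partial_{w^{-1}\alpha_i}(a)$ for all $a\in\T$. Hence the
constants commute with $E_0,\ldots,E_r$.

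Let $a\in C$ be $W$-homogeneous. The vector $m_ea$ is killed by
$E_1,\ldots,E_r$, so it equals $\chi(a)m_e$ for some $\chi(a)\in\Q[q]$. Let
$\Omega=\{w\mid m_wa=\chi(a)m_w\}$. If $w\in\Omega$ and $w^{-1}\alpha_i<0$,
then $s_iw\in\Omega$. Write $\sum_{i=0}^rn_i\alpha_i=0$ with all $n_i>0$. Then
\[ \sum_{w\in\Omega}\sum_{i=0}^rn_i\hgt(w^{-1}\alpha_i)=0 . \]
The terms with $s_iw\in\Omega$ cancel in pairs, and any other term would be
positive. So $\Omega$ is stable under all the $s_i$, and $\Omega=W$.
\end{proof}

\begin{dfn}
The quantization of $\A$ is the $\Q[q]$-algebra
\[ \A_q:=(\Q[q]\otimes\T)\big/\big(a-\chi(a),\ a\in C_\A\big). \]
\end{dfn}

This algebra is $W$-graded, and it is graded if we set $\deg q_i=2$. We have
$[\alpha_i]^2=q_i$ in $\A_q$, while $[\alpha]^2=0$ for the other positive
roots. The constants of nontrivial $W$-degree have $\chi(a)=0$. In type
$A_{n-1}$, therefore, $\E_q$ is the quantum Fomin-Kirillov algebra
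$\Q\otimes\widetilde{\E}_n$. The definition follows the usual construction of
Hopf-Galois objects from characters of a Hopf kernel \cite{Gu}; for deformations
of small Nichols algebras, see \cite{HV}.

\begin{thm}\label{flat}
The algebra $\A_q$ is a free $\Q[q]$-module with basis $\{b_i\}$, and
$\A_q/(q_1,\ldots,q_r)=\A$. It acts on $M^q$, and it acts faithfully on
$\A\otimes M^q$.
\end{thm}

\begin{proof}
By Lemma \ref{const}, the specialization at $q=0$ is $\A$, and any word of
length $n$ is a combination of the $b_i$ and of products $uav$ of degree $n$
with $a\in C_\A$ homogeneous. Since $uav=\chi(a)uv$ in $\A_q$, induction on $n$
shows that the $b_i$ span. Both actions exist by Proposition \ref{scalar}.
Applying \eqref{top} to the longest words which occur, we see that no
nontrivial combination of the $b_i$ kills $1\otimes m_e$.
\end{proof}

\section{Alcove paths and tensor products}

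Let $P$ be the weight lattice, with fundamental weights $\omega_i$, and let
$R=R(T)=\bigoplus_{\mu\in P}\Z e^\mu$. For a $W$-graded algebra $\mathcal{D}$,
let $\mathcal{D}\PP=\bigoplus_{\mu\in P}X^\mu\mathcal{D}$ be the algebra in
which $X^\mu X^\lambda=X^{\mu+\lambda}$ and $aX^\mu=X^{g\mu}a$ for $a$ of
$W$-degree $g$. As in \cite{LM}, the {\em equivariant extension} of
$\mathcal{D}$ is
\[ \mathcal{D}^T:=R\otimes_{R^W}\mathcal{D}\PP, \]
where $f\in R^W$ is identified with the central element $f(X)$. For a module
$M$ we write $\bM=R\otimes M$. The algebra $\T^T$ acts $R$-linearly on $\bM$,
with $mX^\mu=e^{w\mu}m$ for $m\in M_w$.

The hyperplanes $H_{\beta,k}=\{\lambda\mid\langle\lambda,\beta^\vee\rangle=k\}$,
$k\in\Z$, divide $P\otimes\mathbb{R}$ into alcoves. Let $\Ao$ be the
fundamental one. Suppose that two alcoves $A$ and $A'$ share a facet in
$H_{\beta,k}$, and that $\beta$ points from $A$ to $A'$. We then put
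\[ h(A,A'):=1-X^{k\beta}[\beta]\in\T\PP . \]
For an alcove path $\Gamma=(A_0,\ldots,A_l)$, let
$h_\Gamma=h(A_0,A_1)\cdots h(A_{l-1},A_l)$. Note that
$X^\mu h_\Gamma X^{-\mu}=h_{\Gamma+\mu}$.

\begin{dfn}
For $\lambda\in P$, choose a reduced alcove path $\Gamma$ from $\Ao$ to
$\Ao+\lambda$, and put $\Xi^\lambda:=h_\Gamma X^\lambda$. The multiplicative
Chevalley elements are $\Xi_i:=\Xi^{\omega_i}$.
\end{dfn}

These are the elements $\Xi^{[-\lambda]}_{\rm eq}$ of \cite{LM}, up to
reversing all products and replacing $X^\mu$ by $X^{-\mu}$. Let
$\beta_1,\ldots,\beta_l$ be the roots of the steps of $\Gamma$, and let
$r_1,\ldots,r_l$ be the affine reflections in the corresponding walls. Then
\begin{equation}\label{expand}
 \Xi^\lambda=\sum_{j_1<\cdots<j_s}(-1)^s\,
 X^{r_{j_1}\cdots r_{j_s}(\lambda)}\,[\beta_{j_1}]\cdots[\beta_{j_s}] .
\end{equation}

Suppose that, for a module $N$, the action of $h_\Gamma$ on $\bN$ depends only
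on the endpoints $A,B$ of $\Gamma$. We denote this operator by $h(A,B)$. On
$\bN$ we then have $\Xi^\lambda\Xi^\mu=\Xi^{\lambda+\mu}$ and
\begin{equation}\label{shift}
 X^\mu\,h(B,\Ao)=h(B+\mu,\Ao)\,\Xi^\mu .
\end{equation}
So $\bN$ is an $R$-bimodule, in which $e^\mu$ acts on the left as a scalar and
on the right as $\Xi^\mu$. We call $N$ {\em admissible} if, in addition, the
two actions agree on $R^W$, that is, $f(\Xi)=f$ on $\bN$ for all $f\in R^W$.

\begin{lem}\label{transfer}
Let $N$ be admissible, and let $M$ be any module. There are isomorphisms of
left $R$-modules $\Theta_A:R\otimes(N\otimes M)\to\bN\otimes_R\bM$, indexed by
the alcoves, such that
\[ \Theta_B(v\,h_\Gamma)=\Theta_A(v)\,(1\otimes h_\Gamma) \]
for every path $\Gamma$ from $A$ to $B$. The map $\Theta:=\Theta_{\Ao}$
intertwines $\Xi^\lambda$ with $1\otimes\Xi^\lambda$.
\end{lem}

\begin{proof}
Both spaces can be identified with $\bN\otimes M$. For $n\in\bN$ and
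$m\in M_w$, put
\[ \Theta_A(n\otimes m)=n'\otimes m,\qquad n':=n\,h(wA,\Ao). \]
This map is bijective. Consider a step from $A$ to $A'$ through $H_{\beta,k}$
in the direction $\beta$. Since $(n\otimes m)X^\mu=nX^{w\mu}\otimes m$, we have
\[ (n\otimes m)\,h(A,A')=n\,h(wA,wA')\otimes m-nX^{kw\beta}\otimes m[\beta]. \]
Now $ws_\beta A'+kw\beta=wA$. By \eqref{shift}, the map $\Theta_{A'}$ sends
this element to
\[ n'\otimes m-n'\,\Xi^{kw\beta}\otimes m[\beta]
 =n'\otimes\big(m-e^{kw\beta}m[\beta]\big)=n'\otimes m\,h(A,A'). \]
This proves the first assertion. Again by \eqref{shift},
\[ \Theta_{A-\lambda}\big((n\otimes m)X^\lambda\big)
 =n'\,\Xi^{w\lambda}\otimes m=n'\otimes mX^\lambda . \]
The second assertion follows by taking $A=\Ao+\lambda$.
\end{proof}

The next proposition is the essential content of \cite{LM}. We include the
short proof which Lemma \ref{transfer} provides. The modules used in it are
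analogues of Bott-Samelson bimodules.

\begin{prop}\label{Badm}
The module $\B$ is admissible.
\end{prop}

\begin{proof}
For $\beta\in\Delta_+$, let $L_\beta$ have a basis $l_0,l_1$ of $W$-degrees
$e,s_\beta$, with $l_0[\alpha]=\epsilon(\beta,\alpha)l_1$ and $l_1[\alpha]=0$.
The action of $h_\Gamma$ on $R\otimes L_\beta$ depends only on the signed
numbers of crossings of the hyperplanes $H_{\beta,k}$, and so only on the
endpoints of $\Gamma$. The commuting operators $\Xi^\lambda$ are triangular,
with diagonal entries $e^\lambda$ and $e^{s_\beta\lambda}$. They are therefore
simultaneously diagonalizable over the fraction field of $R$, and $L_\beta$ is
admissible.

By Lemma \ref{transfer}, every iterated product
$L_{\gamma_1}\otimes(L_{\gamma_2}\otimes\cdots)$ of $n\ge0$ such modules is
admissible. For $a\in\T$, the coefficient of $l_1^{\otimes n}$ in
$l_0^{\otimes n}a$ is the degree zero part of
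$\partial_{\gamma_n}\cdots\partial_{\gamma_1}a$. By \eqref{symm}, an element
$\sum X^\mu a_\mu$ which kills all the vectors $l_0^{\otimes n}$ is zero in
$\B\PP$. This applies to $h_\Gamma-h_{\Gamma'}$ for two paths with the same
endpoints, and to $f(\Xi)-f(X)$ for $f\in R^W$.
\end{proof}

\section{Main result}\label{secmain}

Let $\cO^w\in K_T(G/B)$ be the class of the opposite Schubert variety of
codimension $\ell(w)$. Let $\cL_i=e^{\omega_i}(1-\cO^{s_i})$; this is the class
of the $G$-equivariant line bundle $\cO(-\omega_i)$. We denote the product of
small quantum $K$-theory \cite{Lee} by $\star$, and we put
\[ QK_T(G/B):=K_T(G/B)[q]=\bigoplus_wR[q]\,\cO^w . \]
We use the following known facts.

\begin{enumerate}
\item[(K1)] The structure constants of $\star$ are polynomials in $q$, for
$G/B$ and for every $G/P$ \cite{ACT,Ka1}. So $QK_T(G/B)$ is an $R[q]$-algebra.
\item[(K2)] The ring $R$ is free over $R^W$ \cite{St}, and
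$K_T(G/B)=R\otimes_{R^W}K_G(G/B)$ is generated over $R$ by the $\cL_i^{\pm1}$.
The submodule $K_G(G/B)[q]$ is closed under $\star$, since the spaces of stable
maps and their evaluation maps are $G$-equivariant.
\item[(K3)] Identify $\Q\otimes QK_T(G/B)$ with $\bM^q=R\otimes M^q$ by
$\cO^w\mapsto m_w$. Then $\cL_i\star m=m\,\Xi_i$, for any choice of the reduced
path. In view of \eqref{expand}, this is the Chevalley formula of \cite{LNS},
in the form recalled in \cite[Section 2.3]{KLNS}.
\end{enumerate}

\begin{thm}\label{main}
Let $\A=\B$, or let $\A=\E$ and assume that $\E$ is admissible. There is a
unique homomorphism of $R[q]$-algebras
\[ \Psi:QK_T(G/B)\longrightarrow\A_q^T \qquad\text{with}\qquad
   \Psi(\cL_i)=\Xi_i . \]
It is injective, and $\Psi(\tau)$ acts on $\bM^q$ as quantum multiplication by
$\tau$. After extension of scalars to $R[[q]]$, it identifies the completed
quantum $K$-ring with the subalgebra $R[[q]][\Xi_1,\ldots,\Xi_r]$.
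\end{thm}

The expression of a Schubert class through the $\cL_i$ may involve
denominators. The following lemma removes them. Put
$\bV=R\otimes(\A\otimes M^q)$.

\begin{lem}\label{sat}
The algebra $\A_q^T$ acts faithfully on $\bV$. If $\delta\in R[q]$ has constant
term $1$ and $a\in\A_q^T$ satisfies $\bV a\subset\delta\bV$, then
$a\in\delta\A_q^T$.
\end{lem}

\begin{proof}
Let $\Lambda=\Q\otimes R\otimes_{R^W}R$ be the span of the elements
$e^\mu X^\lambda$. By Theorem \ref{flat}, we have
$\A_q^T=\bigoplus_i\Lambda[q]\,b_i$. For $w\in W$, let $c\mapsto c(w)$ be the
substitution $X^\lambda\mapsto e^{w\lambda}$. The resulting map
$\Lambda\to\prod_w\Q\otimes R$ is injective. Indeed, $\Lambda$ is free over
$\Q\otimes R$, and the map becomes bijective over the fraction field by Galois
theory.

Let $a=\sum c_ib_i$ be nonzero, and let $n$ be the largest length of a word
which occurs in it. By \eqref{top}, the component of $(1\otimes m_w)a$ in
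$R\otimes\A_n\otimes M^q$ is
\[ \sum_{\deg b_i=n}c_i(w)\,w(b_i)\otimes m_w . \]
This is nonzero for some $w$, so the action is faithful. If
$\bV a\subset\delta\bV$, then $\delta$ divides all these $c_i(w)$. So the power
series $c_i/\delta\in\Lambda[[q]]$ becomes a polynomial under each of the
substitutions, and is therefore a polynomial. We subtract the terms of length
$n$ from $a$ and conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The module $N=\A$ is admissible, so $\Theta$ identifies $\bV$ with
$\bN\otimes_R\bM^q$. For $f\in R$ and $\tau\in K_G(G/B)[q]$, let $f\tau$ act on
this space by
\begin{equation}\label{action}
 n\otimes m\longmapsto fn\otimes(\tau\star m).
\end{equation}
If $f\in R^W$, then $fn\otimes m=n\otimes fm$ by admissibility. By (K2),
formula \eqref{action} therefore defines an action of the $R[q]$-algebra
$QK_T(G/B)$ on $\bV$. By (K3) and Lemma \ref{transfer}, the class $\cL_i$ acts
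as $\Xi_i$.

In $K_T(G/B)$, the inverse of $\cL_i$ is a polynomial in $\cL_i$ by the
Cayley-Hamilton theorem. So each $\cO^w$ is a polynomial over $R$ in the
$\cL_i$. Evaluate these polynomials with the quantum product, and expand the
results in the Schubert basis. We obtain a matrix over $R[q]$ which is the
identity at $q=0$. Its determinant $\delta$ has constant term $1$. By Cramer's
rule, for every $\tau\in QK_T(G/B)$ there is a polynomial $p$ over $R[q]$ with
$\delta\tau=p(\cL_1,\ldots,\cL_r)$ in the quantum ring.

The element $p(\Xi_1,\ldots,\Xi_r)$ acts on $\bV$ as $\delta\tau$. By Lemma
\ref{sat}, it equals $\delta\Psi(\tau)$ for some $\Psi(\tau)\in\A_q^T$, and
$\Psi(\tau)$ acts on $\bV$ as $\tau$. Since $\bV$ is faithful, $\Psi$ is a
well-defined algebra homomorphism. The equation $\delta\Psi(\tau)=p(\Xi)$ shows
that $\Psi$ is unique. Together with (K3), it shows that
$m\Psi(\tau)=\tau\star m$ for $m\in\bM^q$. In particular $m_e\Psi(\tau)=\tau$,
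so $\Psi$ is injective and remains so over $R[[q]]$. The last assertion follows
because $\delta$ is a unit of $R[[q]]$.
\end{proof}

\begin{rem}
The proof shows that $\Xi_i\in\A_q^T$ does not depend on the choice of the
reduced path. The formula $m_e\Psi(\tau)=\tau$ shows that $\Psi$ stays
injective after any base change from $R[q]$ to a commutative $\Q$-algebra.
Setting $q=0$, we recover the model of $K_T(G/B)$ given in \cite{LM}.
\end{rem}

\section{Model for partial flag varieties}

Let $P_J\supset B$ be the parabolic subgroup corresponding to
$J\subset\{1,\ldots,r\}$, and put $QK_T(G/P_J)=K_T(G/P_J)[q_i,\ i\notin J]$.
Push-forward, combined with the substitution $q_j=1$ for $j\in J$, gives a map
\[ \Phi_J:QK_T(G/B)\to QK_T(G/P_J),\qquad \cO^w\mapsto\cO^{wW_J}. \]
By a theorem of Kato \cite{Ka2} (see also \cite[Appendix A]{KLNS}), it is a
surjective homomorphism of $R$-algebras.

Let $\A$ be as in Theorem \ref{main}. Consider the left ideal
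$\I_J=\sum_{j\in J}\A_q^T\,(1-[\alpha_j])$ and the algebra
\[ \A^T_{q,J}:=\{a\in\A_q^T\mid\I_J\,a\subset\I_J\}\big/\I_J . \]

\begin{thm}\label{parabolic}
The homomorphism $\Psi$ induces an embedding of algebras
$QK_T(G/P_J)\hookrightarrow\A^T_{q,J}$.
\end{thm}

\begin{proof}
Let $\cK_j={\rm Ker}\,\Phi_{\{j\}}$. This ideal is spanned over $R[q]$ by the
elements $\cO^w-\cO^{ws_j}$ and $\cO^{ws_j}-q_j\cO^w$, where $w<ws_j$. Hence
\[ \Q\otimes\cK_j=\bM^q(1-[\alpha_j]),\qquad
   {\rm Ker}\,\Phi_J=\sum_{j\in J}\cK_j . \]
The map $\Phi_{\{j\}}$ arises from its $G$-equivariant version by the flat base
change $R^W\subset R$. So $\cK_j$ is spanned over $R$ by elements of
$K_G(G/B)[q]$.

Put $\bV_j=\bV(1-[\alpha_j])$. Since $1-[\alpha_j]=h(s_j\Ao,\Ao)$, Lemma
\ref{transfer} shows that $\Theta(\bV_j)$ is spanned by the tensors
$n\otimes m$ with $m\in\cK_j$. By \eqref{action}, every $\Psi(\tau)$ preserves
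$\bV_j$, and $\Psi(\tau)$ maps $\bV$ into $\bV_j$ when $\tau\in\cK_j$.

We claim that $\bV a\subset\bV_j$ implies $a\in\I_{\{j\}}$. Indeed,
$(1-[\alpha_j])(1+[\alpha_j])=1-q_j$, so Lemma \ref{sat} gives
$a(1+[\alpha_j])=(1-q_j)b$ for some $b\in\A_q^T$. Multiplying by $1-[\alpha_j]$
and cancelling $1-q_j$, we get $a=b(1-[\alpha_j])$.

It follows that $(1-[\alpha_j])\Psi(\tau)\in\I_{\{j\}}$ for all $\tau$, and
that $\Psi(\cK_j)\subset\I_{\{j\}}$. So $\Psi$ induces a homomorphism
$QK_T(G/P_J)\to\A^T_{q,J}$. If $\Psi(\tau)\in\I_J$, then $\tau=m_e\Psi(\tau)$
lies in $\sum_{j\in J}\bM^q(1-[\alpha_j])$, and hence $\Phi_J(\tau)=0$.
\end{proof}

\section{Lifting the model to the quadratic algebra}

In this section $\Delta$ is simply-laced, with $\langle\alpha,\alpha\rangle=2$.
The algebra $\E$ is then defined by the relations $[\alpha]^2=0$ and
\begin{equation}\label{quad}
\begin{aligned}
 &[\alpha][\beta]=[\beta][\alpha]&&\text{if }\langle\alpha,\beta\rangle=0,\\
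 &[\alpha][\beta]+[\beta][\gamma]+[\gamma][\alpha]=0
   &&\text{if }\alpha+\beta+\gamma=0.
\end{aligned}
\end{equation}
Let $\bar\Xi^\lambda\in\E$ be obtained from $\Xi^\lambda$ by setting all
$X^\mu=1$.

\begin{thm}\label{quadratic}
$(1)$ In type $A$ the module $\E$ is admissible. Hence Theorems \ref{main} and
\ref{parabolic} hold for the quantum Fomin-Kirillov algebra.

$(2)$ In types $D_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$, we have
$\sum_{\alpha\in\Delta}\bar\Xi^\alpha\ne|\Delta|$ in $\E$. Hence there is no
ring homomorphism $K(G/B)\to\E$ with $\cL_i\mapsto\bar\Xi^{\omega_i}$.
\end{thm}

For the proof, let $\U$ be the quotient of $\T$ by the relations \eqref{quad}
and the condition that the elements $z_\alpha:=[\alpha]^2$ be central. Let
$Z\subset\U$ be the subalgebra generated by the $z_\alpha$. We grade $\U\PP$ by
giving the $X^\mu$ degree zero. A weight is called minuscule if its pairings
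with the roots are $0$ or $\pm1$.

\begin{lem}\label{univ}
The following statements hold in $\U\PP$.
\begin{enumerate}
\item The element $h_\Gamma$ depends only on the endpoints of $\Gamma$ and on
its number of steps through each family of parallel hyperplanes. In particular,
the $\Xi^\lambda$ commute. In $\E\PP$ it depends only on the endpoints.
\item If an element commutes with all the $\Xi^\lambda$, then its component of
lowest degree has $W$-degree $e$.
\item The part of $\Xi^\lambda-X^\lambda$ of $W$-degree $e$ is zero if
$\lambda$ is minuscule, and lies in $\U$ if $\lambda$ is a root.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We follow the argument of \cite{Ch,LP}. Let $\gamma=\alpha+\beta$ be a
root. Relations \eqref{quad} give $[\alpha][\beta]=[\beta][\gamma]+[\gamma][\alpha]$
and $[\beta][\alpha]=[\alpha][\gamma]+[\gamma][\beta]$. It follows that
\[ (1-[\alpha])(1-[\gamma])(1-[\beta])=(1-[\beta])(1-[\gamma])(1-[\alpha]), \]
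since both sides have quadratic part $[\alpha][\beta]+[\beta][\alpha]$ and
cubic part $z_\beta[\gamma]-[\beta][\alpha][\beta]$. Conjugate this equation,
or its analogue for two orthogonal roots, by a formal element $X^p$, where $p$
is a point of a face of codimension two. We see that $h_\Gamma$ is invariant
under braid moves. Also $h(A,A')h(A',A)=1-z_\beta$ is central. By Tits'
solution of the word problem, braid moves and deletions of such pairs of steps
transform any path into any reduced path with the same endpoints.

(2) The lowest component commutes with all the $X^\lambda$.

(3) Let $|\mu|=\sum_{\beta>0}|\langle\mu,\beta\rangle|$ be the distance from
$\Ao$ to $\Ao+\mu$. Take a term of \eqref{expand} with $s>0$ and $W$-degree
$e$. Then $t=r_{j_1}\cdots r_{j_s}$ is a translation by an element of the root
lattice. Folding the path at the chosen steps gives a path of length
$|\lambda|-s$ from $\Ao$ to $\Ao+t(\lambda)$. So $|t(\lambda)|<|\lambda|$. This
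is impossible if $\lambda$ is minuscule, and it forces $t(\lambda)=0$ if
$\lambda$ is a root.
\end{proof}

The three parts of the lemma together show that
\begin{equation}\label{minuscule}
 \sum_{\mu\in W\lambda}\Xi^\mu=\sum_{\mu\in W\lambda}X^\mu
 \quad\text{in }\U\PP,\qquad\text{for minuscule }\lambda .
\end{equation}
For relations in $QK_T(G/B)$ attached to minuscule weights, compare
\cite{BHIKY}. In type $A$ these orbit sums generate $R^W$, and part (1) of
Theorem \ref{quadratic} follows. Part (2) rests on the next two lemmas.

Let $\Delta$ be of type $D_4$, and let $\xi^\beta$ be formal exponentials of
the roots. Put
\[ \zeta_\beta=\zeta_{-\beta}=\frac{\xi^\beta}{(1-\xi^\beta)^2},\qquad
 Y=\sum_{\alpha\in\Delta}\zeta_\alpha
   \prod_{\langle\beta,\alpha\rangle=1}\frac1{1-\xi^\beta}. \]
We consider polynomials $F$ in twelve variables indexed by $\Delta_+$. Let $F'$
be the sum of the twelve partial derivatives of $F$. For a subspace $S$ of
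$P\otimes\Q$, let $F'_S$ be the sum of the terms of $F'$ whose roots span
exactly $S$. A monomial or a word is {\em spanning} if its roots span
$P\otimes\Q$.

\begin{lem}\label{exists}
If $\E$ is admissible in type $D_4$, then there is a rational linear
combination $F$ of spanning monomials of degree five such that
\begin{equation}\label{cond}
 F(\zeta)=Y,\qquad F'_S(\zeta)=0\ \text{ for every proper subspace }S .
\end{equation}
\end{lem}

\begin{proof}
Let $\cZ=\sum_{\alpha\in\Delta}(\Xi^\alpha-X^\alpha)\in\U\PP$, with homogeneous
components $\cZ_d$. We first show by induction that $\cZ_d\in Z$. Assume this
in degrees less than $d$. Then $\cZ_{\ge d}$ commutes with the $\Xi^\lambda$,
so $\cZ_d\in\U$ by Lemma \ref{univ}. Apply Lemma \ref{transfer} to $N=\E$ and
$M=\U$. The map $\Theta$ intertwines $\cZ$ with $1\otimes\cZ$, because $\E$ is
admissible, and it intertwines $z_\alpha$ with $1\otimes z_\alpha$. So it
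intertwines $\cZ_{\ge d}$ with $1\otimes\cZ_{\ge d}$. It is also the identity
modulo terms of higher total degree. Comparing the terms of total degree $d$,
we get $(1\otimes1)\cZ_d=1\otimes\cZ_d$ in $\E\otimes\U$. As in Theorem
\ref{flat}, we can write $\cZ_d=\sum c_ib_i$ with $c_i\in Z$. By \eqref{top},
only the empty word occurs. So $\cZ_d\in Z$.

A reduced path from $\Ao$ to $\Ao+\alpha$ has ten steps. Its roots
$\beta_1,\ldots,\beta_{10}$ are $\alpha$, taken twice, and the eight roots
$\beta$ with $\langle\beta,\alpha\rangle=1$. Thus
\[ \cZ_{10}=\sum_{\alpha\in\Delta}[\beta_1]\cdots[\beta_{10}] . \]
A hyperplane contains at most six positive roots, so all subwords of length
eight of these words are spanning. The defining relations of $\U$ are
homogeneous with respect to the span of the roots in a word, so $\U$ is graded
by this span. Hence $\cZ_{10}=F(z)$, where $F$ is a combination of spanning
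monomials of degree five.

Next, let $N$ be the quotient of $\U$ in which all the $z_\alpha$ are
identified. Their common image $\kappa$ is nonzero, since the relations
\eqref{quad} have nontrivial $W$-degree. These relations and the $[\alpha]^2$
are primitive. So $N\otimes\U$ is a $\U$-module, on which $z_\alpha$ acts as
$\kappa\otimes1+1\otimes z_\alpha$. The component of $(1\otimes1)\cZ_{10}$
whose first factor has degree two is therefore $\kappa\otimes F'(z)$. On the
other hand, its second factors are combinations of the subwords of length eight
considered above. So $F'_S(z)=0$ for every proper subspace $S$.

Finally, we evaluate these identities in a trigonometric module, which is a
variant of the representations in \cite{Ch,KM3}. It has a basis $u_w$,
$w\in W$, over the field of rational functions in $\xi$, and
\[ u_w[\alpha]=\big(x_\alpha-\nu(w\alpha)\big)\,u_{ws_\alpha},\qquad
   x_\alpha=\frac1{1-\xi^\alpha}. \]
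Here $\nu$ is as in the proof of Proposition \ref{scalar}. The formula is odd
in $\alpha$, orthogonal roots commute, and $z_\alpha$ acts as $\zeta_\alpha$.
For $\alpha+\beta+\gamma=0$, put $\nu_\alpha=\nu(w\alpha)$, and so on. The
three-term expression in \eqref{quad} sends $u_w$ to $u_{ws_\alpha s_\beta}$
multiplied by
\[ \sum_{\rm cyclic}(x_\alpha-\nu_\alpha)(x_\beta-1+\nu_\gamma)
 =\big(e_2(x)-e_1(x)\big)+\big(e_1(\nu)-e_2(\nu)\big)=-1+1=0, \]
where $e_1,e_2$ are elementary symmetric polynomials. We have used that
$\xi^\alpha\xi^\beta\xi^\gamma=1$, and that one or two of the $\nu$'s equal
$1$. So this is a $\U$-module, and $F'_S(\zeta)=0$.

To compute $F(\zeta)$, take the path along a segment from $p$ to $p+\alpha$,
where $p\in\Ao$ is generic and close to $0$. The root
$\gamma_j=s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j$ is the outward normal of
the facet of $\Ao$ which is conjugate, under the affine Weyl group, to the
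$j$-th facet crossed. Nine of the crossed facets contain $0$ or $\alpha$, and
for them $-\gamma_j$ is simple. The remaining one lies in $H_{\alpha,1}$ and is
opposite to the vertex $0$; for it $\beta_j=\alpha$ and $\gamma_j=\theta$.
Since $x_\beta-1=-x_{-\beta}$, we get
\[ u_e[\beta_1]\cdots[\beta_{10}]
 =\zeta_\alpha\prod_{\langle\beta,\alpha\rangle=1}x_{-\beta}\cdot u_e . \]
Summing over $\alpha$ gives $F(\zeta)=Y$.
\end{proof}

\begin{lem}\label{notexists}
No linear combination of spanning monomials of degree five satisfies
\eqref{cond}.
\end{lem}

\begin{proof}
Denote the simple roots by $a_1,a_2,a_3,c$, where $c$ is the central node. We
expand all functions as power series in $\xi^{a_1},\xi^{a_2},\xi^{a_3},\xi^c$,
graded by height.

{\em The series $Y$.} Let $D=\prod_{\beta>0}(1-\xi^\beta)$. Summing first over
the stabilizer of $\theta$, we see that
$Y=\sum_{w\in W}w\big(\xi^\theta/((1-\xi^\theta)D)\big)$. Hence
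\[ DY=\sum_{w\in W}\sgn(w)\,\frac{\xi^{\rho+w(\theta-\rho)}}{1-\xi^{w\theta}}. \]
In the standard coordinates, $\rho=(3,2,1,0)$ and $\theta=(1,1,0,0)$. The
weights $\theta-\rho$ and $2\theta-\rho$ are singular, so their alternating
sums vanish, and we may replace $\theta-\rho$ by $3\theta-\rho=c$. The terms
for $w$ and $ws_\theta$ are then equal, which gives
\[ DY=2\sum_{w\theta>0}\sgn(w)\,\frac{\xi^{\rho+wc}}{1-\xi^{w\theta}}. \]
Here $wc\ne-\theta$, because $\langle wc,w\theta\rangle=1$ and $\theta$ is
dominant. As $\hgt\rho=14$, all terms have height at least $10$. Height $10$
requires $wc=c-\theta$, which forces $w\theta=c$. There is exactly one such
$w$, since $W$ acts simply transitively on the $192$ ordered pairs of roots
with inner product $1$. So $Y$ is nonzero and starts in height $10$.

{\em The monomials.} Suppose that $F$ satisfies \eqref{cond}. By averaging, we
may assume that it is invariant under $\Aut(\Delta)$. The positive roots form
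three orthogonal frames $\{a_i\}$, $\{b_i\}$, $\{d_i\}$, $0\le i\le3$, where
\[ a_0=\theta,\quad b_0=\theta-c,\quad d_0=c,\quad b_i=c+a_i,\quad
   d_i=c+a_j+a_k \]
for $\{i,j,k\}=\{1,2,3\}$. The heights in the three frames are $(5,1,1,1)$,
$(4,2,2,2)$ and $(1,3,3,3)$. Regard the indices as the elements of the Klein
four-group. The subsystems of type $A_2$ are given by the {\em lines}
$\{a_i,b_j,d_k\}$ with $i+j+k=0$. The group $\Aut(\Delta)/\{\pm1\}$, of order
$576$, is the group of all permutations preserving the frames and the lines. It
is generated by permutations of the frames, automorphisms of the four-group,
and triples of translations with sum zero. A set of four or more positive roots
fails to span exactly when it lies in a conjugate of the subsystem
$\{a_1,a_2,b_1,b_2,d_0,d_3\}$ of type $A_3$.

We sort sets of roots by their distribution among the frames. The spanning sets
of size four form four orbits, of shapes $(4)$, $(3,1)$, $(2,2)$ and $(2,1,1)$.
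Up to symmetry, they allow $1$, $2$, $1$ and $2$ choices of a repeated root,
respectively. The spanning sets of size five form six orbits: $(4,1)$, $(3,2)$,
and the shapes $(3,1,1)$ and $(2,2,1)$, each with no line or one line. So there
are twelve orbits of spanning monomials of degree five.

Define the weight of a monomial as the sum of its roots; this is its lowest
exponent after the substitution of $\zeta$. The table gives a representative of
each orbit, the least height $H$ of a weight in the orbit, and the coefficient
$n$ of $c$ in the weights of that height.
\[
\begin{array}{c|l|c|c@{\qquad\quad}c|l|c|c}
 &\text{monomial}&H&n& &\text{monomial}&H&n\\ \hline
1&a_1^2a_2a_3d_0&5&1& 7&a_1a_2a_3b_1b_2&7&2\\
2&a_1a_2a_3d_0^2&5&2& 8&a_1a_3b_1b_2d_0&7&3\\
3&a_2a_3b_1d_0^2&6&3& 9&a_1a_2a_3b_0d_0&8&2\\
4&a_2^2a_3b_1d_0&6&2& 10&a_1a_2b_3d_0d_3&8&3\\
5&a_1^2a_3b_1b_2&7&2,3& 11&a_0a_1^2a_2a_3&9&2\\
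6&a_1a_2a_3b_1d_0&6&2& 12&a_0a_1a_2a_3d_0&9&3
\end{array}
\]

{\em Comparison.} Let $f_1,\ldots,f_{12}$ be the coefficients of these orbits
in $F$. The series $F(\zeta)=Y$ has no terms of height less than $10$. Height
$5$ gives $f_1=f_2=0$, and then the terms with $(H,n)=(6,3)$ give $f_3=0$.

Take $S={\rm span}(a_1,a_2,c)$. The terms of height four in $F'_S(\zeta)=0$
show that $a_1a_2d_0^2$ and $a_1^2a_2d_0$ do not occur in $F'$. Their
coefficients in $F'$ are found by multiplying them by the six roots
$a_0,a_3,b_0,b_3,d_1,d_2$ outside $S$. We obtain
\[ 2(f_2+f_3+f_5)=0,\qquad 2(f_1+f_4+f_5)=0, \]
so $f_4=f_5=0$. The remaining seven orbits have distinct pairs $(H,n)$, all
with $H\le9$. Going through the heights $6,7,8,9$ in turn, we find that their
coefficients vanish too. So $F=0$, which contradicts $Y\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic} $(2)$]
Suppose that $\sum_\alpha\bar\Xi^\alpha=|\Delta|$, and let
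$\Delta'\subset\Delta$ be a standard parabolic subsystem of type $D_4$. Setting
$[\beta]=0$ for $\beta\notin\Delta'$ defines a homomorphism onto the quadratic
algebra of $\Delta'$. It sends $\bar\Xi^\lambda$ to $\bar\Xi^{\lambda'}$, where
$\lambda'$ is the orthogonal projection of $\lambda$. The roots outside
$\Delta'$ project to a multiset of minuscule weights (possibly zero) which is
stable under the Weyl group of $\Delta'$. By \eqref{minuscule}, the assumed
identity holds for $\Delta'$ as well. So we may take $\Delta=\Delta'$.

By Lemma \ref{univ}, the lowest component of
$\sum_\alpha(\Xi^\alpha-X^\alpha)\in\E\PP$ lies in $\E$, so it is unchanged by
setting $X^\mu=1$. Hence this sum is zero. In type $D_4$, the ring $R^W$ is
generated by $\sum_\alpha e^\alpha$ and three minuscule orbit sums. So $\E$ is
admissible, contrary to Lemmas \ref{exists} and \ref{notexists}.

The last assertion follows because, in $K(G/B)$, the line bundles attached to
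the roots add up to $|\Delta|$.
\end{proof}

Kirillov and Maeno \cite[Introduction]{KM2} conjectured that the multiplicative
Dunkl elements $\Theta_1,\ldots,\Theta_n$ of their bracket algebra
$\mathcal{BE}(B_n)$ satisfy $\sum_j(\Theta_j+\Theta_j^{-1})^k=n2^k$ for all
$k\ge0$. Their conjecture in type $D_n$ is the specialization in which the
generators attached to the short roots are zero.

\begin{cor}
$(1)$ The conjecture of Kirillov and Maeno is false in types $B_n$ and $D_n$
for all $n\ge4$.

$(2)$ In types $D_n$ $(n\ge4)$, $E_6$, $E_7$ and $E_8$, the kernel of $\E\to\B$
contains a nonzero element of degree at most ten.
\end{cor}

\begin{proof}
(1) In the algebra $\E$ of type $D_n$, the element $\Theta_j$ becomes
$\bar\Xi^{e_j}$, up to a common rescaling of the generators. The cases $k=1,2$
of the conjecture would give
\[ \sum_{\alpha\in\Delta}\bar\Xi^\alpha
 =\sum_{i<j}(\bar\Xi^{e_i}+\bar\Xi^{-e_i})(\bar\Xi^{e_j}+\bar\Xi^{-e_j})
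 =2n(n-1)=|\Delta| . \]

(2) In type $D_4$, the element $\sum_\alpha\bar\Xi^\alpha-24$ is nonzero in
$\E$, and it is zero in $\B$ by Proposition \ref{Badm}. The quadratic algebra
of type $D_4$ is a retract of each of the others, and the symmetrizers are
compatible with the inclusion.
\end{proof}

\begin{rem}
For root systems containing $A_5$, the inequality $\E\ne\B$ also follows from
the relation of degree $14$ found in \cite{Zh}. That result does not cover
$D_4$ and $D_5$. We have not decided whether the relations of rank two suffice
in type $B_3$, and Theorem \ref{quadratic} makes no claim about the additive
Dunkl elements which model cohomology.
\end{rem}

\end{document}
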